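\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Prob}{{\mathbb P}}

\begin{document}

\title{\bf A short proof of the Rokhlin lemma\\ for homeomorphisms of a
Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bezuglyi, Dooley and Medynets proved that an aperiodic homeomorphism $T$ of
a Cantor set has a clopen tower of any given height $n$ which is almost full
for finitely many given Borel probability measures. We prove their theorem
by writing down the base of the tower. Number the atoms of a fine clopen
partition at random, and put $x$ in the base when the lowest number met by
$Tx,\ldots,T^{mn}x$ occurs at one of the times $n,2n,\ldots,(m-1)n$. This
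always gives a tower, and the tower misses any fixed point with probability
exactly $1/m$. The proof uses no markers, return times or induction.
\end{abstract}

\noindent {\bf 0. Introduction}. According to the classical Rokhlin lemma
[R], an aperiodic automorphism of a standard probability space has towers of
every height which fill the space up to a set of arbitrarily small measure.
This note concerns the counterpart of that lemma in Cantor dynamics. Let $T$
be a homeomorphism of a Cantor set $X$. It is {\it aperiodic} if
$T^jx\neq x$ for all $x\in X$ and $j\ge1$. If $E$ is clopen and
$E,TE,\ldots,T^{n-1}E$ are pairwise disjoint, we say that these sets form a
{\it $T$-tower} of height $n$ with base $E$. We give a new proof of the
following result of Bezuglyi, Dooley and Medynets [BDM, Theorem 2].

\begin{theorem}\label{Rokhlin}
Suppose that $T$ is an aperiodic homeomorphism of a Cantor set $X$ and that
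$\mu_1,\ldots,\mu_k$ are Borel probability measures on $X$. For all $n\ge2$
and $\e>0$, some clopen set $E$ is the base of a $T$-tower of height $n$
with
$$
\mu_i(E\cup TE\cup\cdots\cup T^{n-1}E)>1-\e,\qquad i=1,\ldots,k.
$$
\end{theorem}

The measures need not be invariant or non-singular, and they may have atoms.

The proof in [BDM] has three stages. First $X$ is partitioned into tall
towers, by induction over a clopen cover. Next these towers are cut at a new
place, found by the pigeonhole principle, and reassembled so that their top
levels have small measure. Finally they are divided into blocks of height
$n$, and the remainder is estimated. One can shorten the first stage by the
greedy induction of Krieger's marker lemma [K], and the second by adding the
measures together, but all three stages remain. For minimal $T$ and
invariant measures, the induction and the reassembling are unnecessary; see
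[G, Theorem 2.1].

The proof below dispenses with all three stages. A single formula defines
$E$ in terms of a numbered clopen partition. Disjointness comes from
comparing the minima of a sequence on two overlapping intervals, and the
measure estimate comes from the fact that each of $N$ randomly ordered
objects is first with probability $1/N$. We do not obtain a partition of all
of $X$ into tall towers, and the theorem does not need one.

Both ingredients have precedents. The closest work in dynamics is that of
Elek and Tim\'ar [ET2, Section 4.1]; see also [ET1]. For amenable orbit
relations, they fix a finite clopen coloring, attach a clopen tiling to each
ordering of a finite set of labels, and average over the orderings. We use
the same averaging device. Their tiles have no prescribed shape, so that to
reach Theorem \ref{Rokhlin} from them one would still have to cut the tiles
into blocks and estimate the remainder. Taking the minimum for a random
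order is also the idea of min-wise hashing [BCFM] and of winnowing [SWA]. In
string sampling, Edgar [E] selects a window according to the position of its
minimum, and Groot Koerkamp and Pibiri [GP] reduce this position modulo an
integer. The case $n=2$ is closely related to known constructions of large
independent sets in shift graphs; see [ARS, TW]. The point of this note is
that the position of the minimum, taken modulo $n$ and kept away from the
ends of the window, defines a Rokhlin tower directly.

The tower is defined in Section 1, and Theorem \ref{Rokhlin} is proved in
Section 2. Section 3, which is not needed for the theorem, applies the same
computation to periodic approximation and to actions of $\Z^d$.
\\

\noindent {\bf 1. $T$-towers defined by a minimum}. Fix integers $n,m\ge2$
and put $N=mn$. Let $r:X\to\N$ be a locally constant function such that
$r(Tx),\ldots,r(T^Nx)$ are distinct for every $x\in X$. Write $p_r(x)$ for
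the unique time $t\in\{1,\ldots,N\}$ at which $r(T^tx)$ is least.

\begin{proposition}\label{tower}
The set
$$
E_r=\{x\in X : p_r(x)\in\{n,2n,\ldots,N-n\}\}
$$
is the base of a $T$-tower of height $n$.
\end{proposition}
{\it Proof.} The function $p_r$ is locally constant, so $E_r$ is clopen.
Suppose that $x$ and $T^jx$ both belong to $E_r$, where $0<j<n$. The
sequence $t\mapsto r(T^tx)$ has its unique minimum on $[1,N]$ at
$a=p_r(x)$, and its unique minimum on $[j+1,j+N]$ at $b=j+p_r(T^jx)$. Both
$a$ and $b$ lie in $[n,N]$, which is contained in both intervals. Hence
$a=b$. This is impossible, since $a\equiv0$ and $b\equiv j \pmod n$.
\hfill$\square$
\\

\noindent {\bf 2. Proof of the Rokhlin lemma}. It remains to choose $r$, and
we do so at random.
\\

\noindent {\it Proof of Theorem \ref{Rokhlin}}. Take $m\ge2$ with $k/m<\e$,
and put $N=mn$. Fix a compatible metric $\rho$ on $X$. By aperiodicity and
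compactness,
$$
\delta=\min\{\rho(x,T^jx) : x\in X,\ 0<j<N\}>0.
$$
Partition $X$ into finitely many clopen atoms of diameter less than
$\delta$. Any $N$ consecutive points of an orbit then lie in $N$ different
atoms.

Number the atoms $1,\ldots,q$ in one of the $q!$ possible ways, all equally
likely, and let $r(x)$ be the number of the atom containing $x$. Proposition
\ref{tower} applies to every such $r$. For a fixed $y\in X$, each of the $N$
atoms containing $Ty,\ldots,T^Ny$ has, by symmetry, the same chance of
carrying the lowest number among them. Thus $p_r(y)$ is uniformly
distributed on $\{1,\ldots,N\}$. With $y=T^{-j}x$, this gives
\begin{equation}\label{level}
\Prob(x\in T^jE_r)=\frac{m-1}{mn}\qquad\mbox{for all }x\in X,\ j\in\Z.
\end{equation}
Since the $n$ levels of the tower are disjoint, every point $x$ lies in
$$
R_r=X\setminus(E_r\cup TE_r\cup\cdots\cup T^{n-1}E_r)
$$
with probability $1/m$. Therefore
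$$
\frac1{q!}\sum_r\sum_{i=1}^k\mu_i(R_r)
=\sum_{i=1}^k\int_X\Prob(x\in R_r)\,d\mu_i(x)=\frac km<\e .
$$
So some $r$ satisfies $\sum_i\mu_i(R_r)<\e$, and we take $E=E_r$.
\hfill$\square$
\\

\noindent {\bf 3. Corollaries}. We record two consequences of the proof.
Formula (\ref{level}) controls each level separately, so it also gives the
approximation by periodic homeomorphisms found in [BDM].

\begin{corollary}
Let $T,\mu_1,\ldots,\mu_k,\e$ be as in Theorem \ref{Rokhlin}, and let
$n\ge3$ satisfy $3k/n<\e$. There is a homeomorphism $P$ of $X$, locally
equal to a power of $T$, such that $P^n$ is the identity and
$$
\mu_i(\{x : Px\ne Tx\ \mbox{ or }\ P^{-1}x\ne T^{-1}x\})<\e,\qquad
i=1,\ldots,k.
$$
\end{corollary}
{\it Proof.} Run the construction with $m=n$. By (\ref{level}), each point
lies in $G_r=TE_r\cup\cdots\cup T^{n-2}E_r$ with probability
$(n-2)(n-1)/n^2>1-3/n$. Averaging as before, we find $r$ with
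$\sum_i\mu_i(X\setminus G_r)<\e$. Let $P$ be $T^{1-n}$ on $T^{n-1}E_r$, $T$
on the other levels, and the identity on $R_r$. Then $P^n$ is the identity,
and $P^{\pm1}=T^{\pm1}$ on $G_r$. \hfill$\square$
\\

Intervals can also be replaced by cubes. The result is a clopen form of the
Rokhlin lemma for $\Z^d$, whose non-singular form is in [FL].

\begin{corollary}
Let $(T^v)_{v\in\Z^d}$ be a free action by homeomorphisms of $X$, let
$\mu_1,\ldots,\mu_k$ be Borel probability measures, and let $n\ge2$,
$\e>0$. There is a clopen set $E$ such that the sets $T^vE$,
$v\in\{0,\ldots,n-1\}^d$, are pairwise disjoint and their union has
$\mu_i$-measure greater than $1-\e$ for every $i$.
\end{corollary}
{\it Proof.} Take $m\ge2$ with $kd/m<\e$, and put $N=mn$ and
$W=\{1,\ldots,N\}^d$. By freeness and compactness, a fine enough finite
clopen partition separates the points $T^tx$, $t\in W$, for every $x$.
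Number its atoms at random to get $r$. Let $p_r(x)$ be the element $t\in W$
minimizing $r(T^tx)$, and define the clopen set
$$
E_r=\{x : p_r(x)\in\{n,2n,\ldots,N-n\}^d\}.
$$
If $x,T^jx\in E_r$ and $\|j\|_\infty<n$, then $p_r(x)$ and $j+p_r(T^jx)$
both lie in $W\cap(j+W)$. They are the unique minimizers of
$t\mapsto r(T^tx)$ on $W$ and on $j+W$, so they coincide. Hence
$j\in n\Z^d$, which forces $j=0$. This proves disjointness. Since $p_r(y)$
is uniformly distributed on $W$ for each $y$, the tower contains any fixed
point with probability $n^d(m-1)^d/N^d=(1-1/m)^d\ge1-d/m$. Averaging as in
Section 2 completes the proof. \hfill$\square$

\begin{thebibliography}{BCFM}

\bibitem[ARS]{ARS} A.~Arman, V.~R\"odl, M.T.~Sales, {\it Independent sets in
subgraphs of a shift graph}, Electron. J. Combin. {\bf 29} (2022), P1.26.

\bibitem[BDM]{BDM} S.~Bezuglyi, A.H.~Dooley, K.~Medynets, {\it The Rokhlin
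lemma for homeomorphisms of a Cantor set}, Proc. Amer. Math. Soc. {\bf 133}
(2005), 2957--2964; arXiv:math/0410505 (whose numbering we follow).

\bibitem[BCFM]{BCFM} A.Z.~Broder, M.~Charikar, A.M.~Frieze,
M.~Mitzenmacher, {\it Min-wise independent permutations}, J. Comput. System
Sci. {\bf 60} (2000), 630--659.

\bibitem[E]{E} R.~Edgar, {\it Syncmers are more sensitive than minimizers
for selecting conserved $k$-mers in biological sequences}, PeerJ {\bf 9}
(2021), e10805.

\bibitem[ET1]{ET1} G.~Elek, \'A.~Tim\'ar, {\it Uniform Borel amenability},
arXiv:2408.12565.

\bibitem[ET2]{ET2} G.~Elek, \'A.~Tim\'ar, {\it The almost finite--purely
infinite dichotomy for minimal amenable ample groupoids}, arXiv:2610.06713.

\bibitem[FL]{FL} J.~Feldman, D.A.~Lind, {\it Hyperfiniteness and the
Halmos--Rohlin theorem for nonsingular Abelian actions}, Proc. Amer. Math.
Soc. {\bf 55} (1976), 339--344.

\bibitem[G]{G} E.~Glasner, {\it Affine evaluation maps, dimension groups,
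and fair measures}, arXiv:2608.18700.

\bibitem[GP]{GP} R.~Groot Koerkamp, G.E.~Pibiri, {\it The mod-minimizer: a
simple and efficient sampling algorithm for long $k$-mers}, WABI 2024,
LIPIcs {\bf 312}, 11:1--11:23.

\bibitem[K]{K} W.~Krieger, {\it On the subsystems of topological Markov
chains}, Ergodic Theory Dynam. Systems {\bf 2} (1982), 195--202.

\bibitem[R]{R} V.A.~Rokhlin, {\it A ``general'' measure-preserving
transformation is not mixing}, Dokl. Akad. Nauk SSSR {\bf 60} (1948),
349--351.

\bibitem[SWA]{SWA} S.~Schleimer, D.S.~Wilkerson, A.~Aiken, {\it Winnowing:
local algorithms for document fingerprinting}, Proc. ACM SIGMOD 2003,
76--85.

\bibitem[TW]{TW} W.T.~Trotter, P.~Winkler, {\it Ramsey theory and sequences
of random variables}, Combin. Probab. Comput. {\bf 7} (1998), 221--238.

\end{thebibliography}

\end{document}
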